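\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\G{\mathbf{G}}
\def\E{\mathsf{E}}
\def\H{\mathsf{H}}
\def\I{\mathsf{I}}
\def\D{\mathsf{D}}
\def\Z{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{The optimal exponent in the Balog--Szemer\'edi--Gowers theorem for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A,B$ be $n$--element subsets of an abelian group, and suppose that some $\delta n^2$ pairs $(a,b)\in A\times B$ produce at most $Kn$ sums. We prove that for every $\epsilon>0$ there is $A'\subseteq A$ with
$$|A'|\ge(\delta/2)^{C}n,\qquad |A'-A'|\le (2/\delta)^{C}K^{2+\epsilon}|A'|,$$
where $C=C(\epsilon)$. The classical argument gives $K^4$, and the exponent $2$ cannot be lowered.

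We also prove that if the additive energy of $A$ is at least $|A|^3/K$, then there is $A'\subseteq A$ with
$$|A'|\ge(1-\epsilon)K^{-1/2}|A|,\qquad |A'+A'|+|A'-A'|\ll_\epsilon K^{3}|A'|.$$
This improves on bounds of Schoen, of Reiher and Schoen, and of Bloom.
\end{abstract}

\section{Introduction and results}

Let $\G$ be an abelian group. All sets considered are finite subsets of $\G$. For a graph $\Gamma\subseteq A\times B$ we write
$$A+_\Gamma B:=\{a+b:\,(a,b)\in\Gamma\},$$
and the additive energy $\E(A)$ is the number of solutions of $a+b=c+d$ in $A$.

Balog and Szemer\'edi \cite{BS} showed that a set with few sums along a dense graph has a large subset with a small sumset. Gowers \cite{Go} proved this with polynomial bounds. The result is used in two forms. In the \emph{graph form} one assumes that
\begin{equation}\label{graph}
|A|=|B|=n,\qquad \Gamma\subseteq A\times B,\qquad |\Gamma|\ge\delta n^2,\qquad |A+_\Gamma B|\le Kn,
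\end{equation}
with $0<\delta\le1\le K$. One looks for $A'\subseteq A$ of size at least $(\delta/2)^{O(1)}n$ with $|A'-A'|\le(2/\delta)^{O(1)}K^c|A'|$. In the \emph{energy form} one assumes that $\E(A)\ge|A|^3/K$. One looks for $A'\subseteq A$ of size $\gg K^{-O(1)}|A|$ with $|A'-A'|\ll K^c|A'|$.

\begin{problem}\label{prob}
Determine the infimum of the admissible exponents $c$.
\end{problem}

In the graph form, counting paths of length four as in \cite{Go} gives $c=4$. Sudakov, Szemer\'edi and Vu \cite{SSV} used paths of length three to obtain $|A'+B'|\ll\delta^{-5}K^3n$, see also \cite{FS}. This concerns two different sets, and for $A'-A'$ it yields only $K^6$ by the triangle inequality.

In the energy form, after work of Balog \cite{Ba}, Schoen \cite{Sc} reached $c=4$ with $|A'|\gg|A|/K$. Reiher and Schoen \cite{RS} kept $c=4$ and raised the size to $(1-\epsilon)K^{-1/2}|A|$, which is essentially the largest possible. Bloom \cite{Bl} lowered $c$ to about $3.7$, for a smaller subset. These are the best bounds known to us.

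We solve Problem \ref{prob} in the graph form and improve the exponent in the energy form. Below, $\ll$, $\gg$ and $O(\cdot)$ hide constants which are absolute unless a subscript says otherwise. Logarithms are natural.

\begin{theorem}[Dense graphs]\label{t:graph}
For every $\epsilon>0$ there is $C=C(\epsilon)$ such that whenever \eqref{graph} holds, some $A'\subseteq A$ satisfies
$$|A'|\ge(\delta/2)^Cn,\qquad |A'-A'|\le(2/\delta)^CK^{2+\epsilon}|A'|.$$
\end{theorem}

Taking $B=-A$ covers the case of few differences along $\Gamma$. The next statement shows that the exponent $2$ is optimal, even if one accepts much smaller subsets. The example, the set of lattice points in a ball, is a standard one in this subject.

\begin{theorem}[Optimality]\label{t:sharp}
Let $d\ge1$, $K=2^{1+d/2}$ and $\rho>0$. There are $A=B\subset\Z^d$ and $\Gamma$ satisfying \eqref{graph} with $\delta=1/2$, such that every $A'\subseteq A$ with $|A'|\ge\rho|A|$ has $|A'-A'|\ge K^2|A'|/8$.
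\end{theorem}

In the energy form we control sums and differences together.

\begin{theorem}[Large energy]\label{t:energy}
Let $0<\epsilon\le1/2$ and $\E(A)\ge|A|^3/K$. Then some $A'\subseteq A$ satisfies
$$|A'|\ge(1-\epsilon)K^{-1/2}|A|,\qquad |A'+A'|+|A'-A'|\le2^{31}\epsilon^{-9}K^3|A'|.$$
\end{theorem}

Theorem \ref{t:energy} does not close the problem in the energy form. There the ball gives the lower bound $c\ge\log4/\log(27/16)\approx2.649$, see \cite{RS}, so the answer lies between this number and $3$. Nor does Theorem \ref{t:graph} improve the bound of \cite{SSV} for $A'+B'$.

\medskip
The method has features in common with the sum--product paper of Rudnev, Shakan and Shkredov \cite{RSS}. They start from the trivial four--point identity
$$c-b=(a-b)-(a-c)=(d-b)-(d-c),$$
force several of the differences in it to be popular, and count its solutions up to translation using the Cauchy--Schwarz inequality. To prevent the energy from concentrating on an exceptional subset, they first discard part of the set. Their count is then compared with an incidence bound.

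We have no incidence bound, and use a four--point count to show that \emph{every} element of $A'\pm A'$ has many representations. Proposition \ref{p:four} does so with a triangle of popular differences and a fourth point, resembling the configuration behind the ``few products, many differences'' theorem of \cite{RSS}. Lemma \ref{l:reg} plays the role of their discarding step. To reach the exponent $2$ we apply entropy to a second four--point identity,
\begin{equation}\label{id}
(x+y)+(z'-z)=(x-z)+(y+z').
\end{equation}
It yields a polynomially large supply of approximate periods $z'-z$ for the sums $x+y$, at the cost of a factor $K^\epsilon$.

Several other ideas are borrowed. Passing to a random neighbourhood is dependent random choice \cite{Go,SSV,FS}. The use of positivity to produce popular triangles goes back to Shkredov's operator method \cite{Sh}, and the case distinction in Section \ref{s:energy} follows \cite{RS}. Lemma \ref{l:periods} is a relative of the almost--periodicity theorem of Croot and Sisask \cite{CS}. Its proof is an entropic version of the iteration of Katz and Koester \cite{KK} and Sanders \cite{Sa}, with conditionally independent copies as in \cite{Ta}.

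\section{Preliminaries}

Functions on $\G$ are real and finitely supported, and norms and convolutions are taken with respect to counting measure. We write $r_{A-B}(x)$ for the number of pairs $(a,b)\in A\times B$ with $a-b=x$. Put
$$\|f\|_U:=\|f*f\|_2^{1/2},\qquad\text{so that}\qquad\|1_A\|_U^4=\E(A)\le|A|^3 .$$
This is the $L^4$ norm of the Fourier transform of $f$. Hence it is a norm, and $\|f*g\|_2\le\|f\|_U\|g\|_U$. It is monotone on non--negative functions.

Call a set \emph{$\theta$--robust} if $\|\varphi\|_U\ge\theta\|\varphi\|_1$ for every $\varphi\ge0$ supported on it.

\begin{lemma}\label{l:reg}
For any $A$ and $\theta>0$ there is a $\theta$--robust $A_0\subseteq A$ with $\|1_{A\setminus A_0}\|_U\le\theta|A|$.
\end{lemma}

\begin{proof}
Among the functions $z$ with $0\le z\le1_A$ and $\|z\|_U\le\theta\|z\|_1$, choose one maximising $\|z\|_1$. Let $A_0=\{a\in A:\,z(a)<1\}$. Then $\|1_{A\setminus A_0}\|_U\le\|z\|_U\le\theta|A|$. If some $\varphi\ge0$ supported on $A_0$ had $\|\varphi\|_U<\theta\|\varphi\|_1$, then $z+t\varphi$ would contradict maximality for small $t>0$.
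\end{proof}

The next statement is used in the proofs of both Theorem \ref{t:graph} and Theorem \ref{t:energy}.

\begin{proposition}\label{p:four}
Let $A_0$ be $\theta$--robust, let $g:\G\to[0,\gamma]$, and put
$$\Delta(v)=\sum_{a\in A_0}g(a-v).$$
Suppose that $\Delta(v)\ge\Delta_0>0$ on a non--empty set $V$. Then for $0<\eta\le1/4$ there is $A'\subseteq A_0$ with $|A'|\ge(1-2\eta)\Delta_0/\gamma$ and
\begin{equation}\label{four}
\frac{|A'+A'|+|A'-A'|}{|A'|}\le\frac{2|A_0|^2\,\|g\|_2^4}{\eta^4\theta^4\sum_{v\in V}\Delta(v)^4}\,.
\end{equation}
\end{proposition}

\begin{proof}
We first choose a point $v$. Define an even function $F$, of total mass $\|g\|_2^4$, by
$$F(b-c)=\sum_{v\in\G}g(b-v)^2g(c-v)^2.$$
For $v\in V$ let $f_v(a)=1_{A_0}(a)g(a-v)$. For $b$ in the support of $f_v$ let
$$h_v(b)=\sum_{c}\frac{f_v(c)^2}{F(b-c)}\,,$$
where $c$ also runs over the support of $f_v$, so that the denominators are positive. Each pair $(b,c)\in A_0^2$ contributes at most $1$ to $\sum_{v\in V}\sum_bf_v(b)^2h_v(b)$. So we can fix $v\in V$ such that, with $f=f_v$, $h=h_v$ and $\Delta=\Delta(v)=\|f\|_1$,
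\begin{equation}\label{harm}
\Xi:=\sum_bf(b)^2h(b)\le\frac{|A_0|^2\Delta^4}{\sum_{v'\in V}\Delta(v')^4}\,.
\end{equation}

Next we decide which sums and differences count as popular. On the compact convex set
$$\mathcal F=\{\varphi:\,0\le\varphi\le f,\ \|\varphi\|_1=\eta\Delta\}$$
let $\varphi_0$ minimise $\|\varphi*f\|_2$. Put
$$k_\pm(x)=\sum_{a\pm c=x}\varphi_0(a)f(c),\qquad \tau(a)=\sum_cf(c)k_+(a+c).$$
Rearranging $a+c=a'+c'$ as $a-c'=a'-c$ shows that $\|k_+\|_2=\|k_-\|_2$, and that also $\tau(a)=\sum_cf(c)k_-(a-c)$. Since $f\ge\varphi_0\ge0$, robustness gives
\begin{equation}\label{Lambda}
\Lambda:=\|k_\pm\|_2^2\ge\|\varphi_0\|_U^4\ge(\theta\eta\Delta)^4.
\end{equation}
As $k_+$ is the point of least norm in the convex set $\{\varphi*f:\varphi\in\mathcal F\}$, every $\varphi\in\mathcal F$ satisfies
$$\sum_a\varphi(a)\tau(a)=\langle\varphi*f,k_+\rangle\ge\Lambda .$$
Call a point $a$ of the support of $f$ \emph{rich} if $\tau(a)\ge\Lambda/(\eta\Delta)$. The other points carry $f$--mass less than $\eta\Delta$, for otherwise they would support some $\varphi\in\mathcal F$ violating the last inequality.

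Now consider the identities
$$a+b=(a+c)+(b-c),\qquad a-b=(a-c)+(c-b).$$
The functions $\Phi_\pm=k_\pm^2*F$ have total mass $\Lambda\|g\|_2^4$. For rich $a,b$, these identities and the Cauchy--Schwarz inequality give
\begin{equation}\label{point}
\Phi_\pm(a\pm b)\ge\sum_ck_\pm(a\pm c)^2F(b-c)\ge\frac{\tau(a)^2}{h(b)}\ge\Big(\frac{\Lambda}{\eta\Delta}\Big)^2\frac1{h(b)}\,.
\end{equation}

List the rich points as $b_1,\ldots,b_m$ so that $u_j:=1/h(b_j)$ is non--increasing, and put $u_{m+1}=0$. Let $R_j=\{b_1,\ldots,b_j\}$ and $j_0=\lceil(1-2\eta)\Delta/\gamma\rceil$. By \eqref{point}, we have $\Phi_\pm\ge(\Lambda/\eta\Delta)^2u_j$ on $R_j\pm R_j$. These sets are nested, so summing over $\G$ and using \eqref{Lambda} yields
\begin{equation}\label{up}
\sum_{j=j_0}^m(u_j-u_{j+1})\,|R_j\pm R_j|\le\frac{\eta^2\Delta^2\|g\|_2^4}{\Lambda}\le\frac{\|g\|_2^4}{\eta^2\theta^4\Delta^2}\,.
\end{equation}
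Any $j_0-1$ points carry $f$--mass less than $(1-2\eta)\Delta$. Hence $j_0\le m$, and the points $b_j$ with $j\ge j_0$ carry mass at least $\eta\Delta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{down}
\sum_{j=j_0}^m(u_j-u_{j+1})\,|R_j|\ge\sum_{j=j_0}^mu_j\ge\frac{\eta^2\Delta^2}{\Xi}\,.
\end{equation}
Comparing \eqref{up} with \eqref{down}, we find $j\ge j_0$ such that
$$\frac{|R_j+R_j|+|R_j-R_j|}{|R_j|}\le\frac{2\|g\|_2^4\,\Xi}{\eta^4\theta^4\Delta^4}\,.$$
By \eqref{harm}, the set $A'=R_j$ has the required properties.
\end{proof}

All random variables below take finitely many values. We write $\H$ for Shannon entropy, $\I$ for mutual information and $\D(\mu\|\pi)$ for relative entropy. We use the chain rule, the fact that conditioning does not increase entropy, and the fact that applying a map to both measures does not increase $\D$. We also need a standard tail bound.

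\begin{lemma}\label{l:tail}
If $\D(\mu\|\pi)\le m$, then $\mu(x)\le e^{10(m+1)}\pi(x)$ on a set of $\mu$--measure at least $9/10$.
\end{lemma}

\begin{proof}
Let $\xi=\log(\mu/\pi)$. Under $\mu$, the mean of $\xi$ is at most $m$ and that of $e^{-\xi}$ is at most $1$. Since $\max(\xi,0)\le\xi+e^{-\xi}$, the claim follows from Markov's inequality.
\end{proof}

\section{Proof of Theorem \ref{t:graph}}

Write $S=A+_\Gamma B$. Dependent random choice makes all but very few pairs $(c,b)$ have many common neighbours, and the differences of such pairs lie in a set of size about $K^2n$. To deal with an arbitrary pair $(a,b)$, we move $a$ to a point $c=a+w$, where $w$ is an approximate period. The following lemma supplies the periods.

\begin{lemma}\label{l:periods}
Let $N\ge1$ be an integer and let $1\le\iota\le L$. Suppose that $\Gamma_0\subseteq P\times Q$ is non--empty and
\begin{equation}\label{hyp}
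|\Gamma_0|\ge e^{-\iota}|P||Q|,\quad|P-P|\le e^L|P|,\quad|P+Q|\le e^L|Q|,\quad P+_{\Gamma_0}Q\subseteq S.
\end{equation}
Then there are a set $S'$ and a function $\nu\ge0$ on $\G$ with $\|\nu\|_1\le1$ such that
\begin{equation}\label{sizes}
|S'|\le e^{160L/N+O_N(\iota)}|S|,\qquad\|\nu\|_\infty\le e^{O_N(L)}/|P|,
\end{equation}
and
\begin{equation}\label{many}
\sum_w\nu(w)\,|\{(x,y)\in\Gamma_0:\,x+y+w\in S'\}|\ge e^{-O_N(\iota)}|P||Q|.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\log|P|$ and $q=\log|Q|$. A \emph{system} is a quadruple of random variables $(X,Y,Z,V)$ with $(X,Y)\in\Gamma_0$, $Z\in P$ and $V$ arbitrary. To a system we attach the numbers
$$\alpha=p+q-\H(X,Y|Z,V),\qquad\sigma=p-\H(Z|V),$$
$$\psi=\H(X-Z|V)+\H(Y+Z|V)-p-q.$$
By \eqref{hyp} we have $\psi\le2L$. Conditioning on $Z$ shows that $\psi\ge-\alpha$.

Given a system, let $Z'$ be a conditionally independent copy of $Z$ given $(X,Y,V)$, and put
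$$W=Z'-Z,\qquad R=X-Z.$$
Both take values in $P-P$. Conditional independence gives $\I(X,Y;Z,Z'|V)\le2\I(X,Y;Z|V)$, whence
\begin{equation}\label{e1}
\H(X,Y|Z,Z',V)\ge2\H(X,Y|Z,V)-\H(X,Y|V)\ge p+q-2\alpha.
\end{equation}
Also $\I(X,Y;Z|V)\le\alpha$, so
\begin{equation}\label{e2}
\H(W|V)\ge\H(Z'|Z,V)\ge\H(Z'|X,Y,V)\ge p-\sigma-\alpha.
\end{equation}
It follows that
$$\H(Z|W,V)=\H(Z,Z'|V)-\H(W|V)\ge p-2\sigma-\alpha-L.$$
By \eqref{e1} we have $\H(X|Z,Z',V)\ge p-2\alpha$, and therefore
\begin{equation}\label{e3}
\begin{aligned}
\H(Z|R,W,V)&=\H(Z|W,V)+\H(X|Z,Z',V)-\H(R|W,V)\\
&\ge p-2\sigma-3\alpha-2L.
\end{aligned}
\end{equation}

We form two new systems. The first is $(X,Y,Z,(V,W))$. By \eqref{e1} and \eqref{e3}, its parameters satisfy
$$\alpha_1\le2\alpha,\qquad\sigma_1\le2\sigma+3\alpha+2L,\qquad\psi_1\le\psi-\I(R;W|V).$$
For the second, sample $\widetilde X$ from the conditional law of $X$ given $(Y,Z',V)$, conditionally independently of all other variables. Then $(\widetilde X,Y,Z',V)$ has the same law as $(X,Y,Z,V)$. The second system is $(\widetilde X,Y,Z',(V,W,R))$. The triples $(Z',W,R)$ and $(X,Z,Z')$ determine each other, so
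$$\H(\widetilde X,Y|Z',V,W,R)=\H(Y|X,Z,Z',V)+\H(X|Y,Z,V)\ge(q-2\alpha)+(p-\alpha).$$
Moreover $\H(Z'|R,W,V)=\H(Z|R,W,V)$. Hence the parameters of the second system satisfy
$$\alpha_2\le3\alpha,\qquad\sigma_2\le2\sigma+3\alpha+2L,\qquad\psi_2\le\psi-\I(Y+Z';R,W|V).$$

Let $\mathcal C_k$ be the class of systems with $\alpha\le3^k\iota$ and $\sigma\le7^kL$, and let $\Psi_k$ be the infimum of $\psi$ over $\mathcal C_k$. The class $\mathcal C_0$ is non--empty: take $(X,Y)$ uniform on $\Gamma_0$, an independent $Z$ uniform on $P$, and $V$ constant. Thus
$$2L\ge\Psi_0\ge\Psi_1\ge\cdots\ge\Psi_N\ge-3^N\iota,$$
and some $k<N$ has $\Psi_k-\Psi_{k+1}\le(2L+3^N\iota)/N$. Fix a system in $\mathcal C_k$ with $\psi\le\Psi_k+1$. Both systems formed from it belong to $\mathcal C_{k+1}$, because $2\cdot7^k+3^{k+1}+2\le7^{k+1}$. So $\psi_1,\psi_2\ge\Psi_{k+1}$, and
\begin{equation}\label{e4}
\I(R;W|V)+\I(Y+Z';R,W|V)\le4L/N+O_N(\iota).
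\end{equation}

We now condition on a single value of $V$. The three quantities on the left below are non--negative for each value, and their means are bounded by \eqref{e4}, \eqref{e1} and \eqref{e2} respectively. By Markov's inequality, some value makes each of them at most four times its mean. Working from now on with the law conditioned on this value, we have
\begin{align}
\I(R;W)+\I(Y+Z';R,W)&\le16L/N+O_N(\iota),\label{f1}\\
p+q-\H(X,Y|W)&\le O_N(\iota),\label{f2}\\
\log|P-P|-\H(W)&\le O_N(L).\label{f3}
\end{align}

Let $\lambda$ be the law of $W$, and let $\pi$ be the convolution of the laws of $R$ and $Y+Z'$. The left side of \eqref{f1} is the relative entropy of the law of $(R,Y+Z',W)$ with respect to the product of its three marginals. Add the first two coordinates. By \eqref{id}, with $U=X+Y\in S$, we obtain
$$\D\big(\mathrm{law}(U+W,W)\,\big\|\,\pi\otimes\lambda\big)\le16L/N+O_N(\iota).$$
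Write $f(u|w)$ for the probability that $U=u$ given $W=w$. By Lemma \ref{l:tail}, with probability at least $9/10$,
$$\pi(U+W)\ge e^{-160L/N-O_N(\iota)}f(U|W).$$
Since $U\in S$, we also have $f(U|W)\ge1/(10|S|)$ with probability at least $9/10$. Let $S'$ be the set on which $\pi$ is at least $e^{-160L/N-O_N(\iota)}/(10|S|)$, with the same implied constant. Then $|S'|$ satisfies \eqref{sizes}, and $U+W\in S'$ with probability at least $8/10$.

The left side of \eqref{f3} is the relative entropy of $\lambda$ with respect to the uniform measure on $P-P$. By Lemma \ref{l:tail} there is a set $T$ with $\lambda(T)\ge9/10$ on which $\lambda\le e^{O_N(L)}/|P|$. Put $\nu=\lambda1_T$. The set
$$\mathcal E=\{(x,y,w):\,(x,y)\in\Gamma_0,\ x+y+w\in S',\ w\in T\}$$
contains $(X,Y,W)$ with probability at least $7/10$.

Finally, let $\mu$ be the product of the uniform measure on $P\times Q$ with $\lambda$. The left side of \eqref{f2} is the relative entropy of the law of $(X,Y,W)$ with respect to $\mu$. One more application of Lemma \ref{l:tail} gives $\mu(\mathcal E)\ge\frac6{10}e^{-O_N(\iota)}$, which is \eqref{many}.
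\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
We first find sets to which Lemma \ref{l:periods} applies. Let $A_0$ consist of the elements of $A$ of degree at least $\delta n/2$ in $\Gamma$. They meet at least $\delta n^2/2$ edges. For $\varphi\ge0$ supported on $A_0$,
$$\tfrac12\delta n\|\varphi\|_1\le\langle\varphi*1_B,1_S\rangle\le\|\varphi\|_U\,n^{3/4}(Kn)^{1/2}.$$
So $A_0$ is $\theta$--robust with $\theta^4=\delta^4/(16K^2n)$. Apply Proposition \ref{p:four} with $g=1_S$, $\gamma=1$, $\eta=1/4$ and $V=\{v\in-B:\,\Delta(v)\ge\delta n/4\}$. We have $\sum_{v\in V}\Delta(v)\ge\delta n^2/4$, hence $\sum_{v\in V}\Delta(v)^4\gg\delta^4n^5$. This gives $P\subseteq A_0$ with
$$|P|\ge\delta n/8,\qquad|P-P|\ll K^4\delta^{-8}|P|.$$

Let $Q$ consist of the elements of $B$ with at least $\delta|P|/4$ neighbours in $P$, and let $\Gamma_0=\Gamma\cap(P\times Q)$. Then $|\Gamma_0|\ge\delta|P|n/4$ and $|Q|\ge\delta n/4$. Write $a+b=(a-x)+(x+b)$, with $x\in P$ ranging over the neighbours of $b\in Q$. This shows that
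$$|P+Q|\cdot\delta|P|/4\le|P-P||S|.$$
Therefore \eqref{hyp} holds, as does $|S|\le e^L|P|$, with
$$\iota=\log(4/\delta),\qquad L=C_0\log(2K/\delta)\ge\iota$$
for a suitable absolute constant $C_0$.

Let $N=\lceil161C_0/\epsilon\rceil$, and take $S'$ and $\nu$ from Lemma \ref{l:periods}. For $c\in\G$ and $b\in P$, let $\omega(c,b)$ be the proportion of $y\in Q$ with $c+y\in S'$ and $b+y\in S$. By \eqref{sizes} and \eqref{many}, there are $\beta=e^{-O_N(\iota)}\le1$ and $M=e^{O_N(L)}$ with
\begin{equation}\label{beta}
\sum_{a\in P}\sum_w\nu(w)\,\omega(a+w,a)\ge\beta|P|,\qquad\|\nu\|_\infty\le M/|P|.
\end{equation}
Since $M|S'|/|P|\le e^{O_N(L)}$, there is an integer $t\ge2$, depending only on $N$, such that $16M|S'|/|P|\le e^{(t-1)L/N}$. Put $\vartheta=\beta^4e^{-L/N}$, so that
\begin{equation}\label{theta}
\vartheta^{t-1}\le\frac{\beta^{2t}|P|}{16M|S'|}\,.
\end{equation}

Choose $y_1,\ldots,y_t\in Q$ uniformly and independently, and let
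$$P_1=\{b\in P:\,b+y_j\in S\text{ for all }j\},\qquad\Omega=\{c\in\G:\,c+y_j\in S'\text{ for all }j\}.$$
A pair $(c,b)$ lies in $\Omega\times P_1$ with probability $\omega(c,b)^t$. By \eqref{beta} and H\"older's inequality, the expectation of $\sum_{a\in P_1}\nu(\Omega-a)$ is at least $\beta^t|P|$. Call $a\in P_1$ \emph{heavy} if $\nu(\Omega-a)\ge\beta^t/2$. Since $\|\nu\|_1\le1$, the expected number of heavy points is at least $\beta^t|P|/2$.

Call $(c,b)$ \emph{bad} if $\omega(c,b)<\vartheta$. For each $b$ we have $\sum_c\omega(c,b)\le|S'|$. So by \eqref{theta} the expected number of bad pairs in $\Omega\times P_1$ is at most
$$\vartheta^{t-1}|S'||P|\le\frac{\beta^{2t}|P|^2}{16M}\,.$$
Call $b\in P_1$ \emph{poor} if $(c,b)$ is bad for more than $\beta^t|P|/(4M)$ elements $c\in\Omega$. The expected number of poor points is at most $\beta^t|P|/4$. Hence for some $y_1,\ldots,y_t$ the set $A'$ of heavy points that are not poor satisfies
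$$|A'|\ge\beta^t|P|/4\ge e^{-O_N(\iota)}n.$$

Let $a,b\in A'$ be arbitrary. Since $a$ is heavy and $b$ is not poor, the elements $w$ such that $c=a+w\in\Omega$ and $(c,b)$ is not bad have $\nu$--measure at least
$$\frac{\beta^t}2-\frac M{|P|}\cdot\frac{\beta^t|P|}{4M}=\frac{\beta^t}4\,.$$
For each of them, the identity
$$a-b+w=(c+y)-(b+y)$$
gives $r_{S'-S}(a-b+w)\ge\vartheta|Q|$. Thus every $x\in A'-A'$ satisfies
$$\sum_w\nu(w)\,r_{S'-S}(x+w)\ge\beta^t\vartheta|Q|/4.$$
The sum of the left side over all $x\in\G$ is at most $|S'||S|$. Consequently
$$|A'-A'|\le\frac{4|S'||S|}{\beta^t\vartheta|Q|}\le e^{161L/N+O_N(\iota)}K^2n.$$
As $e^{161L/N}\le(2K/\delta)^\epsilon$ and $\iota\le2\log(2/\delta)$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}

Let $R$ be a large integer and let $A$ be the set of points of $\Z^d$ of Euclidean norm at most $R$. Let $\Gamma$ consist of the pairs $(x,y)\in A^2$ with $x\cdot y\le0$. By the symmetry $y\mapsto-y$ we have $|\Gamma|\ge|A|^2/2$. The sums along $\Gamma$ have norm at most $\sqrt2R$, so $|A+_\Gamma A|\le(2^{d/2}+o(1))|A|\le K|A|$ as $R\to\infty$.

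Let $A'\subseteq A$ with $|A'|\ge\rho|A|$. We use compressions as in \cite{GT}. Translate $A'$ and $-A'$ into $\{0,\ldots,2R\}^d$ and compress both in the coordinate directions. This preserves their sizes and does not increase the size of their sumset. We obtain down--sets $X,Y\subseteq\{0,\ldots,2R\}^d$ with $|X|=|Y|=|A'|$ and $|X+Y|\le|A'-A'|$.

The Brunn--Minkowski inequality for $X+[0,1]^d$ and $Y+[0,1]^d$ gives
$$|X+Y+\{0,1\}^d|\ge2^d|A'|.$$
Since $X+Y$ is a down--set, each point of $X+Y+\{0,1\}^d$ with all coordinates positive lies in $X+Y+(1,\ldots,1)$. There are $O_d(R^{d-1})$ other points. Hence, for $R$ large in terms of $d$ and $\rho$,
$$|A'-A'|\ge2^d|A'|-O_d(R^{d-1})\ge2^{d-1}|A'|=K^2|A'|/8.\eqno\Box$$

\section{Proof of Theorem \ref{t:energy}}\label{s:energy}

Put $n=|A|$ and $\eta=\epsilon/8\le1/16$. Decreasing $K$ only strengthens the conclusion, so we may assume that $E:=\E(A)=n^3/K$. Apply Lemma \ref{l:reg} with $\theta=\eta E^{1/4}/n$, that is $\theta^4=\eta^4/(Kn)$. By the triangle inequality, the resulting $\theta$--robust set $A_0$ satisfies
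$$(1-4\eta)E\le(1-\eta)^4E\le\E(A_0)\le E.$$
Let $r=r_{A_0-A_0}$, so that $\E(A_0)=\sum_xr(x)^2$, and let $\lambda=K^{-1/2}n$.

Suppose first that the differences with $r(x)>\lambda$ contribute at least $\eta E$ to $\E(A_0)$. Apply Proposition \ref{p:four} with $g=1_{A_0}$, $\gamma=1$ and $V=\{v:\,r(v)>\lambda\}$. Here $\Delta(v)=r(v)$, so
$$\sum_{v\in V}\Delta(v)^4\ge\lambda^2\eta E=\eta n^5/K^2.$$
We obtain $A'$ with $|A'|\ge(1-2\eta)\lambda$, and the right side of \eqref{four} is at most $2\eta^{-9}K^3$.

Otherwise, let $g(x)=r(x)$ if $r(x)\le\lambda$, and $g(x)=0$ if not. Then
$$(1-5\eta)E\le\|g\|_2^2\le E,\qquad\sum_{v\in A_0}\Delta(v)=\sum_xg(x)r(x)=\|g\|_2^2.$$
Let $V=\{v\in A_0:\,\Delta(v)\ge(1-6\eta)E/n\}$. Then $\sum_{v\in V}\Delta(v)\ge\eta E$. Since $1-6\eta\ge1/2$, it follows that
$$\sum_{v\in V}\Delta(v)^4\ge\frac{\eta E^4}{8n^3}\,.$$
Proposition \ref{p:four} with $\gamma=\lambda$ gives $A'$ with
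$$|A'|\ge(1-2\eta)(1-6\eta)\frac{E}{n\lambda}\ge(1-\epsilon)K^{-1/2}n,$$
and the right side of \eqref{four} is at most
$$\frac{16Kn^6}{\eta^9E^2}=16\eta^{-9}K^3=2^{31}\epsilon^{-9}K^3.$$
In both cases $A'$ has the required properties. \hfill$\Box$

\end{document}
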